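# Scattering by a black hole with a reflecting horizon at arbitrary energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absorption by a black hole is studied under the reflecting-horizon condition of Kuchiev and Flambaum, and the effect of the reflection is found exactly. The result covers all energies and partial waves, for scalars, photons and gravitons on a Schwarzschild black hole, and extends to charged massive scalars on a Kerr–Newman black hole. For massless bosons the reflection multiplies the ratio of absorbed to returning flux by an elementary function of the renormalized angular momentum. At high energy it increases the absorption of a given scalar or graviton partial wave. For a wave regular on the inner horizon, the infrared scalar cross section equals the area of that horizon. For fermions on a rotating hole with thermal reflectivity, the infrared cross section stays positive for every reflection phase. The conjecture that it vanishes for any particle and any black hole is therefore false.

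## I. Introduction

This paper determines how reflection from the horizon changes absorption by a black hole, with no restriction on the energy. For a perfectly absorbing horizon the low-energy problem was solved by Starobinsky and Churilov [1], Unruh [2] and Page [3]. In particular, the infrared cross section for massless scalars equals the horizon area, for charged and rotating holes as well [4].

At general energy the absorption probability $P_0$ of a partial wave, the greybody factor, is given by the convergent series of Mano, Suzuki and Takasugi [5]. These involve the renormalized angular momentum $\nu$, which fixes the monodromy of the radial equation around infinity [6,7]. The idea of extracting scattering data from monodromies, developed in [6,8], is used below.

Kuchiev [9] proposed that a horizon with Hawking temperature $T$, angular velocity $\Omega$ and potential $\Phi$ reflects particles with probability

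$$|\mathcal R|^2=\exp[-(\varepsilon-m\Omega-e\Phi)/T].\tag{1.1}$$

Here $\varepsilon$, $m$ and $e$ are the energy, angular momentum projection and charge of the particle. Thermal reflectivity later reappeared in models of gravitational-wave echoes [10], and absorption by surfaces of prescribed reflectivity was studied in [11]. Reflection from the horizon (RH) is not the standard boundary condition. We take it as the definition of the problem.

Kuchiev and Flambaum [12] fixed the phase of $\mathcal R$ by requiring regularity at $r=0$. They solved the scalar s-wave problem analytically for $\varepsilon r_g\ll1$, where $r_g$ is the Schwarzschild radius, and numerically at higher energy. They found the low-energy cross section reduced by the factor $\pi\varepsilon r_g$, and conjectured that it vanishes in the infrared for any particle and any black hole. In [13] they reported the same leading factor for all partial waves of scalars, photons and gravitons on the Schwarzschild background, and presumed that it holds for fermions.

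We show that for these massless bosons the absorption probability $P$ with the RH obeys

$$\frac{P}{1-P}=\frac{\cosh (2\pi\varepsilon r_g)-\cos2\pi\nu}{\sinh(2\pi\varepsilon r_g)}\;\frac{P_0}{1-P_0}\tag{1.2}$$

at every energy. The general result, which includes mass, charge and rotation for scalars, is given by Eqs. (4.3) and (4.5). We then treat fermions. For them the Schwarzschild factor is generically $2\pi\varepsilon r_g$, and the conjecture fails on every rotating nonextremal Kerr hole.

## II. The $S$-matrix and conserved fluxes

In units $\hbar=c=G=2M=1$ the radial equation reads

$$(\Delta\phi')'+\left(\frac{K^2}{\Delta}-U\right)\phi=0,\qquad \Delta=(r-r_+)(r-r_-).\tag{2.1}$$

Two cases are treated together.

**(S)** For the Schwarzschild hole $r_+=1$, $r_-=0$, and

$$K=\varepsilon r^2,\qquad U=L-s^2/r+\mu^2r^2,\qquad L=l(l+1).$$

The spin is $s=0,1,2$, with $l\ge s$, and the mass $\mu$ vanishes unless $s=0$. For $s=1,2$ the product $r\phi$ is the Regge–Wheeler function [14].

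**(KN)** For a scalar on a Kerr–Newman hole $\Delta=r^2-r+a^2+Q^2$ with $0<r_-<r_+$, and

$$K=\varepsilon(r^2+a^2)-am-eQr,\qquad U=\lambda+\mu^2r^2 .$$

The separation constant $\lambda$ is real.

Put $K_\pm=K(r_\pm)$ and

$$\zeta_\pm=\frac{K_\pm}{r_+-r_-},\qquad p=\sqrt{\varepsilon^2-\mu^2}>0,\qquad \gamma=\frac{\varepsilon^2+p^2-2\varepsilon eQ}{2p}.\tag{2.2}$$

In this notation Eq. (1.1) is $|\mathcal R|=e^{-2\pi\zeta_+}$. In case (S), $\zeta_+=\varepsilon$ and $\zeta_-=0$. In case (KN) we assume $K_\pm\ne0$. For massless particles

$$\gamma=\varepsilon-eQ=\zeta_+-\zeta_- .\tag{2.3}$$

As in [12], solutions are continued through the lower half of the $r$-plane. The Wronskian $W(\phi,\psi)=\Delta(\phi\psi'-\phi'\psi)$ is constant there. Since Eq. (2.1) is real, the inward flux

$$J(\phi)=-\Delta\,{\rm Im}(\phi^*\phi')\tag{2.4}$$

is constant on each of the intervals $r>r_+$, $r_-<r<r_+$ and $-\infty<r<r_-$. Call its three values $J_1$, $J_2$ and $J_3$. The last interval is only a device for calculation.

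Define $\phi_{\rm in}\simeq(r-r_+)^{-i\zeta_+}$ and $\phi_{\rm out}\simeq(r-r_+)^{i\zeta_+}$ near the event horizon. Inside it $r-r_+=(r_+-r)e^{-i\pi}$. Hence for $\phi=x\phi_{\rm in}+y\phi_{\rm out}$

$$\begin{gathered}J_1=K_+(|x|^2-|y|^2),\qquad J_2=K_+\left(e^{-2\pi\zeta_+}|x|^2-e^{2\pi\zeta_+}|y|^2\right),\\ W(\phi_{\rm in},\phi_{\rm out})=2iK_+ .\end{gathered}\tag{2.5}$$

Let $f$ be the solution that is purely incoming at infinity,

$$f\simeq r^{-1}\exp(-ipr-i\gamma\ln r).\tag{2.6}$$

It decays in the lower half-plane, so this asymptotic form holds throughout $-\pi\le\arg r\le0$ (see [15], Ch. 7). Evaluating the flux at $r\to\pm\infty$ gives

$$J_1(f)=p,\qquad J_3(f)=p\,e^{-2\pi\gamma}.\tag{2.7}$$

Outside the hole any solution is $\phi=Bf+Af^*$, and its $S$-matrix has modulus $|A/B|$. We assume $B\neq0$, which is automatic when $J_1>0$. Since $J_1(\phi)=p(|B|^2-|A|^2)$ and $|W(\phi,f)|=2p|A|$, the absorption probability is

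$$1-|S|^2=\frac{4pJ_1(\phi)}{4pJ_1(\phi)+|W(\phi,f)|^2}.\tag{2.8}$$

For $\phi=\phi_{\rm in}$ this is the greybody factor $P_0$. Write $f=x\phi_{\rm in}+y\phi_{\rm out}$. Equations (2.5), (2.7) and (2.8) give $K_+|x|^2=p/P_0$ and $K_+|y|^2=p(1-P_0)/P_0$. Therefore

$$J_2(f)=p\left[e^{-2\pi\zeta_+}-2\sinh(2\pi\zeta_+)\,\frac{1-P_0}{P_0}\right].\tag{2.9}$$

All three fluxes of $f$ are now known in terms of $P_0$.

## III. Regular solution and reflection coefficient

Consider first case (S). The wave function of [12] is the solution $\chi=r^s(1+O(r))$, regular at the origin. It is real for $0<r<1$, so near the horizon

$$\chi\simeq\alpha(1-r)^{-i\varepsilon}+\alpha^*(1-r)^{i\varepsilon},\qquad\alpha\ne0 .\tag{3.1}$$

Outside it equals $\alpha e^{\pi\varepsilon}(\phi_{\rm in}+\mathcal R\phi_{\rm out})$, and

$$\mathcal R=e^{-2\pi\varepsilon}\,\alpha^*/\alpha,\qquad J_1(\chi)=2\varepsilon|\alpha|^2\sinh2\pi\varepsilon .\tag{3.2}$$

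For massless particles $\alpha$, and with it the phase of $\mathcal R$, is found at any energy as follows. Substituting $\chi=e^{i\varepsilon r}(1-r)^{i\varepsilon}\sum_n d_nr^n$ into Eq. (2.1) gives

$$[(n+1)^2-s^2]\,d_{n+1}=[n(n+1)-L]\,d_n+2i\varepsilon n\,d_{n-1},\qquad d_s=1,\quad d_{s-1}=0.\tag{3.3}$$

The sum has no finite singular point other than $r=1$, where its leading singular term is $\alpha e^{-i\varepsilon}(1-r)^{-2i\varepsilon}$. Darboux's theorem, applied as in [16], then yields

$$\alpha=e^{i\varepsilon}\,\Gamma(2i\varepsilon)\lim_{n\to\infty}n^{1-2i\varepsilon}d_n .\tag{3.4}$$

In case (KN) the point $r=0$ is an ordinary point of Eq. (2.1), and its role passes to $r_-$. We extend the prescription of [12] by taking the solution that is regular on the inner horizon in ingoing coordinates,

$$\chi=(r-r_-)^{i\zeta_-}\,(1+O(r-r_-)).\tag{3.5}$$

It tends to the Schwarzschild regular solution as $a,Q\to0$.

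We now show that in both cases every solution $\phi$ satisfies

$$J_3(\phi)-e^{2\pi\zeta_-}J_2(\phi)=\pi c\,|W(\chi,\phi)|^2,\tag{3.6}$$

with a constant $c>0$.

In case (KN) write $\phi=A\chi+B\chi^*$ between the horizons. Continuing below $r_-$ gives

$$J_2=K_-(|A|^2-|B|^2),\qquad J_3=K_-\left(e^{2\pi\zeta_-}|A|^2-e^{-2\pi\zeta_-}|B|^2\right).$$

Since $|W(\chi,\phi)|=2|K_-B|$, Eq. (3.6) holds with $\pi c=\sinh(2\pi\zeta_-)/2K_-$.

In case (S) take the second solution

$$u=c\,\chi\ln r+(\text{real Laurent series}),\qquad W(\chi,u)=-1.$$

For $s=0$ the Wronskian fixes $c=1$. For $s=1,2$ it fixes the leading term of the series as $-r^{-s}/2s$. To find $c$, write Eq. (2.1) as

$$\mathcal D\phi-\frac{\varepsilon^2r^3}{1-r}\,\phi=0,\qquad \mathcal D r^n=[n(n+1)-L]\,r^n-(n^2-s^2)\,r^{n-1}.$$

Substitute into the left side the truncated series

$$\frac1r+L\quad(s=1),\qquad \frac1{r^2}+\frac{L-2}{3r}+\frac{L(L-2)}{12}+\frac{L^2(L-2)}{36}\,r\quad(s=2).$$

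The leading remainders are $-L^2$ and $-[L^2(L-2)^2/36+\varepsilon^2]\,r$. Only the logarithm can cancel them, through $\mathcal D(r^s\ln r)=-2s\,r^{s-1}+\dots$. Including the factor $-1/2s$ we obtain

$$c=1,\qquad \frac{L^2}{4},\qquad \frac{L^2(L-2)^2+36\varepsilon^2}{576}\qquad\text{for } s=0,1,2 .\tag{3.7}$$

The last value vanishes at the imaginary, algebraically special frequencies, as is known [17].

On the negative axis $\ln r=\ln|r|-i\pi$, so $\tilde u=u+i\pi c\chi$ is real there. For

$$\phi=A\chi+Bu=(A-i\pi cB)\chi+B\tilde u$$

one finds $J_2={\rm Im}(A^*B)$ and $J_3={\rm Im}(A^*B)+\pi c|B|^2$. Since $W(\chi,\phi)=-B$, this proves Eq. (3.6).

## IV. Absorption cross section

Apply Eq. (3.6) to $f$ and use Eqs. (2.7) and (2.9):

$$\pi c\,|W(\chi,f)|^2=2p\,e^{2\pi\zeta_-}\sinh(2\pi\zeta_+)\left[\frac{1-P_0}{P_0}-b\right].\tag{4.1}$$

Here and below

$$b=\frac{e^{-2\pi\zeta_+}-e^{-2\pi(\gamma+\zeta_-)}}{2\sinh2\pi\zeta_+},\qquad \eta=\frac{2\pi c\,e^{-2\pi\zeta_-}J_1(\chi)}{\sinh2\pi\zeta_+}.\tag{4.2}$$

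Equation (2.8) with $\phi=\chi$ now gives the absorption probability with the RH,

$$\boxed{\,P=\frac{\eta P_0}{1+(\eta-1-b)P_0}\,}\tag{4.3}$$

For massless particles $b=0$ by Eq. (2.3), and then $P/(1-P)=\eta P_0/(1-P_0)$.

It remains to evaluate $\eta$. Let $C_1\phi$ and $C_3\phi$ be the solutions equal to $\phi^*$ on the first and third intervals respectively. By Schwarz reflection, continuation around a large circle takes $\phi$ to $\mathcal M\phi$, with $\mathcal M=C_3C_1$. The eigenvalues of $\mathcal M$ are $e^{\pm2\pi i\nu}$, which defines $\nu$ [5–7].

By Eq. (2.4), $J_3(\phi)=\frac i2W(C_3\phi,\phi)=\frac i2W(\mathcal MC_1\phi,\phi)$. The map $C_1$ interchanges $\phi_{\rm in}$ and $\phi_{\rm out}$. Consequently

$$J_3(\phi_{\rm in})-J_3(\phi_{\rm out})=K_+\,{\rm tr}\,\mathcal M=2K_+\cos2\pi\nu .\tag{4.4}$$

The left side can also be found from Eq. (3.6). Equation (2.5) gives

$$J_2(\phi_{\rm in})-J_2(\phi_{\rm out})=2K_+\cosh2\pi\zeta_+,$$

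$$|W(\chi,\phi_{\rm in})|^2-|W(\chi,\phi_{\rm out})|^2=-4K_+J_1(\chi).$$

Hence $\cos2\pi\nu=e^{2\pi\zeta_-}\cosh2\pi\zeta_+-2\pi cJ_1(\chi)$, and

$$\boxed{\,\eta=\frac{\cosh2\pi\zeta_+-e^{-2\pi\zeta_-}\cos2\pi\nu}{\sinh2\pi\zeta_+}\,}\tag{4.5}$$

No approximation enters Eqs. (4.3) and (4.5).

For the Schwarzschild hole, Eqs. (3.2), (4.2) and (4.5) give two forms of the same factor,

$$\eta=\tanh\pi\varepsilon+\frac{2\sin^2\pi\nu}{\sinh2\pi\varepsilon}=4\pi c\,\varepsilon|\alpha|^2>0 .\tag{4.6}$$

This proves Eq. (1.2). The second form allows $\eta$ to be computed from the recurrence (3.3) alone. The total cross section is

$$\sigma_{\rm abs}=\frac{\pi}{p^2}\sum_{l\ge s}(2l+1)\,\frac{\eta_lP_{0,l}}{1+(\eta_l-1-b)P_{0,l}}.\tag{4.7}$$

Polar gravitons have the same $P$ as axial ones. Indeed, their radial function is obtained from $X=r\chi$ by the transformation [14]

$$Z=\left[L(L-2)+\frac{18(r-1)}{r^2[(L-2)r+3]}\right]X+6\left(1-\frac1r\right)X'.$$

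This takes $X\simeq r^3$ to the regular solution $Z\simeq-24r$. It multiplies the two amplitudes at infinity by $L(L-2)\pm6i\varepsilon$, which have equal moduli.

The rest of this section concerns massless particles.

**Low energy.** Since $\nu=l+O(\varepsilon^2)$ [5], Eq. (4.6) gives $\eta=\tanh\pi\varepsilon+O(\varepsilon^3)$. The leading term $\pi\varepsilon$ is the result of [12,13].

The scalar s-wave provides a check at the next order. To order $\varepsilon^2$, Eq. (2.1) gives

$$\Delta\chi'=-\varepsilon^2\left[\ln(1-r)+r+\tfrac12r^2+\tfrac13r^3\right].$$

Integrating once more, we find near $r=1$

$$\chi\simeq1-\varepsilon^2\left[\tfrac12\ln^2(1-r)+\tfrac{11}{6}\ln(1-r)+1+\tfrac{\pi^2}{6}\right].$$

Comparison with Eq. (3.1) gives $2\alpha=1-\frac{11}6i\varepsilon-(1+\frac{\pi^2}6)\varepsilon^2+O(\varepsilon^3)$. Thus

$$\mathcal R=\exp\left[-2\pi\varepsilon+\tfrac{11}{3}i\varepsilon+O(\varepsilon^3)\right],\qquad \eta=\pi\varepsilon\left[1+\left(\tfrac{49}{36}-\tfrac{\pi^2}{3}\right)\varepsilon^2+\dots\right].\tag{4.8}$$

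The first form in Eq. (4.6) gives the same $\eta$ when the independently known value $\nu\simeq-\frac76\varepsilon^2$ [18] is inserted.

**High energy.** In case (S) one has $0<P_0<1$. Indeed, $P_0=1$ would mean $f\propto\phi_{\rm in}$, and Eq. (4.1) would force $\chi\propto\phi_{\rm in}$, contrary to Eq. (3.2). Equation (4.3) then shows that the RH reduces the absorption exactly when $\eta<1$, that is, when

$$\cos2\pi\nu>e^{-2\pi\varepsilon}.\tag{4.9}$$

To test this condition at large $\varepsilon$ and fixed $l$, we use the Bessel approximation at the singularity, as in [19]. In the interior variable $t=-r-\ln(1-r)$ the function $X=r\chi$ obeys $X_{tt}+(\varepsilon^2-V)X=0$, with

$$V=\left(1-\frac1r\right)\left(\frac L{r^2}+\frac{1-s^2}{r^3}\right)=\frac{s^2-1}{4t^2}+O(t^{-3/2})$$

uniformly for $0<t<\infty$. Without the remainder, the solution $X\simeq(2t)^{(s+1)/2}$ is $\sqrt t$ times a Bessel function of order $s/2$. Its amplitude at large $t$ is

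$$2|\alpha|\simeq 2\,\Gamma(1+s/2)\,(4/\varepsilon)^{s/2}(\pi\varepsilon)^{-1/2}.$$

In the variable $\tau=\varepsilon t$ the remainder is $\varepsilon^{-1/2}O(\tau^{-3/2})$. In the Volterra equation it is weighted by a kernel of order $\tau(1+|\ln\tau|)$ for $\tau<1$ and of order one for $\tau>1$. The product is integrable, so the amplitude has relative error $O(\varepsilon^{-1/2})$. Equations (3.7) and (4.6) give

$$\eta\to4\quad(s=0,2),\qquad \eta\simeq\pi L^2/\varepsilon\quad(s=1).\tag{4.10}$$

At sufficiently high energy, therefore, the RH increases the absorption of each scalar or graviton partial wave. It reduces that of each photon partial wave.

**Infrared limit for a Kerr–Newman hole.** Take a neutral scalar with $m=0$, and let $\mathcal A_\pm=4\pi(r_\pm^2+a^2)$ be the areas of the two horizons. Then $\zeta_\pm=\varepsilon\mathcal A_\pm/[4\pi(r_+-r_-)]$. Equation (2.1) is analytic in $\varepsilon^2$ near zero, and at $\varepsilon=0$ its exponents at infinity are $l$ and $-l-1$. Hence $\cos2\pi\nu=1+O(\varepsilon^2)$, and Eq. (4.5) gives

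$$\eta=\frac{\zeta_-}{\zeta_+}+O(\varepsilon)=\frac{\mathcal A_-}{\mathcal A_+}+O(\varepsilon).$$

For the s-wave $P_0\simeq\mathcal A_+\varepsilon^2/\pi$ [4], so its cross section obeys

$$\sigma_{\rm abs}\to\mathcal A_-\qquad(\varepsilon\to0).\tag{4.11}$$

Every other partial cross section tends to zero, because $P_0=O(\varepsilon^{2l+1})$ [1,4] and $\eta$ stays bounded. (For $m\neq0$ and $a\neq0$ the denominator of Eq. (4.5) has a nonzero limit.) The infrared cross section thus vanishes only when $a=Q=0$.

## V. Absorption of fermions

For a massless spin-1/2 particle on a Kerr hole the radial equations are [14]

$$u_\pm'=\pm\frac{iK}{\Delta}\,u_\pm+\frac{\kappa}{\sqrt\Delta}\,u_\mp .\tag{5.1}$$

The conserved projection $m$ in $K$ is now a half-integer, and $\kappa$ is real. The inward flux outside the hole is $J_1=|u_-|^2-|u_+|^2$. The determinant $D$ of two solutions is constant.

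Define $\phi_{\rm in}$, $\phi_{\rm out}$ and $f$ as before, with fluxes $1$, $-1$ and $1$. Complex conjugation, combined with $u_+\leftrightarrow u_-$, interchanges incoming and outgoing waves. Equation (2.8) is replaced by

$$P=\frac{J_1(\phi)}{J_1(\phi)+|D(\phi,f)|^2}.\tag{5.2}$$

For $f=x\phi_{\rm in}+y\phi_{\rm out}$ this gives $|x|^2=1/P_0$ and $|y|^2=(1-P_0)/P_0$. For $j=1/2$ it is known that $P_0\simeq M^2\varepsilon^2$ as $\varepsilon\to0$ on any Kerr hole, corresponding to the cross section $2\pi M^2$ [2,3].

**Rotating hole.** We assume only Eq. (1.1), and allow the phase of $\mathcal R$ to be any function of energy. Let the particle arrive along the axis with its spin opposite to that of the hole. All partial waves then have $m=-1/2$, so $\zeta_+>0$ and $|\mathcal R|<1$. For $\phi=\phi_{\rm in}+\mathcal R\phi_{\rm out}$, Eq. (5.2) and $|y|\le|x|$ give

$$P=\frac{1-|\mathcal R|^2}{|x^*-\mathcal Ry^*|^2}\ge P_0\,\frac{1-|\mathcal R|}{1+|\mathcal R|}=P_0\tanh\pi\zeta_+ .\tag{5.3}$$

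The equality is the usual multiple-reflection formula, cf. [11]. As $\varepsilon\to0$, $\zeta_+$ tends to $a/[2(r_+-r_-)]$. All partial cross sections are nonnegative, so keeping $j=1/2$ alone gives

$$\liminf_{\varepsilon\to0}\sigma_{\rm abs}\ge2\pi M^2\tanh\frac{\pi a}{4\sqrt{M^2-a^2}}>0\qquad(0<a<M).\tag{5.4}$$

This disproves the conjecture of [12] for every choice of phase.

**Schwarzschild hole.** Here $\kappa=j+1/2$. All solutions of Eq. (5.1) are finite at $r=0$, so regularity selects none of them. In [13] the $S$-matrix is defined by continuation from a scattering problem with negative $r_g$, which in our units lies on $r<0$. That problem is unitary when $J_3=0$. In terms of $g=(u_-+u_+)/2$ and $h=i(u_+-u_-)/2$, the fluxes $J_1$ and $J_3$ are given by $-4\,{\rm Im}(g^*h)$. The admissible energy-independent conditions at the origin are therefore

$$(g_0,h_0)=(\cos\theta,\sin\theta),\qquad\theta\ \text{real},\tag{5.5}$$

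where the subscript denotes the value at $r=0$.

Put $w=r/(r-1)$ and $z=2r-1+2\sqrt\Delta$. Then $z'/z=\Delta^{-1/2}$, $z(0)=-1$, $z(1)=1$, and $z\simeq4r$ at infinity. The substitution $g=(-z)^\kappa\tilde g$, $h=(-z)^{-\kappa}\tilde h$ turns Eq. (5.1) into

$$\tilde g'=\varepsilon wz^{-2\kappa}\tilde h,\qquad \tilde h'=-\varepsilon wz^{2\kappa}\tilde g .$$

Integrate from $0$ to $2$ along a fixed path below $r=1$. To first order in $\varepsilon$,

$$\tilde g=g_0+\varepsilon I_-h_0,\qquad\tilde h=h_0-\varepsilon I_+g_0,\qquad I_\pm=\int_0^2wz^{\pm2\kappa}dr .$$

In $I_-$ the path can be extended to $+\infty$ without changing the imaginary part. It can then be rotated onto the negative axis, where the integrand is real. Thus ${\rm Im}\,I_-=0$. The sum $z^{2\kappa}+z^{-2\kappa}$ is a real polynomial in $r$, equal to 2 at $r=1$. The pole of $w$ then gives ${\rm Im}(I_++I_-)=2\pi$. It follows that for any complex $g_0,h_0$

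$$J_1-J_3=8\pi\varepsilon|g_0|^2+O(\varepsilon^2)\,(|g_0|^2+|h_0|^2).\tag{5.6}$$

Now consider $f$, for which $J_1-J_3=1-e^{-2\pi\varepsilon}$. For $0<r<1$ the root $\sqrt\Delta$ is imaginary, and Eq. (5.1) conserves $|u_+|^2+|u_-|^2=2(|g|^2+|h|^2)$. On the horizon this quantity equals $e^{-2\pi\varepsilon}|x|^2+e^{2\pi\varepsilon}|y|^2$. Since $P_0\to0$ as $\varepsilon\to0$, the values of $f$ at the origin obey $P_0(|g_0|^2+|h_0|^2)\to1$. Equation (5.6) gives $P_0|g_0|^2\le P_0/4+O(\varepsilon)$. Hence $P_0|g_0|^2\to0$ and $P_0|h_0|^2\to1$.

For the solution $\phi$ defined by Eq. (5.5), this implies $P_0|D(\phi,f)|^2\to4\cos^2\theta$. Equation (5.6) gives $J_1(\phi)=8\pi\varepsilon\cos^2\theta+O(\varepsilon^2)$. The angle cancels in Eq. (5.2), and

$$P\simeq2\pi\varepsilon\,P_0\qquad(\varepsilon\to0,\ \cos\theta\ne0).\tag{5.7}$$

This holds for every $j$ and is twice the value presumed in [13]. The $j=1/2$ cross section is $\pi^2\varepsilon r_g^3/\hbar c$ in ordinary units. The single exceptional condition $\cos\theta=0$ is not treated here.

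## VI. Discussion

The currents explain Eq. (4.11). At low energy the s-wave is nearly constant across the hole. A wave of unit amplitude that is purely ingoing on the event horizon carries the flux $K_+=\varepsilon\mathcal A_+/4\pi$. If it is instead purely ingoing on the inner horizon, it carries $K_-=\varepsilon\mathcal A_-/4\pi$. In the Schwarzschild limit the inner horizon shrinks to zero area. Only the higher-order flux (3.2), generated by the continuation around $r=1$, then remains.

The high-energy increase is an interference effect. Since $P_0\to1$ at fixed $l$, Eqs. (4.3) and (4.10) give $1-P\simeq(1-P_0)/4$ for scalars and gravitons. Chakravarty and Jain [20] find that the barrier alone reflects these waves with an amplitude of modulus $2e^{-2\pi\varepsilon}$. The horizon contributes $e^{-2\pi\varepsilon}$, so the factor $1/4$ corresponds to the two waves having opposite phases.

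The RH has two defining features: regularity inside the hole and the thermal modulus (1.1). They agree for bosons on the Schwarzschild background. They differ for the solution (3.5), because $J_2(\chi)=K_-\neq0$. The conjectured universal vanishing fails in both extensions. Equation (4.11) keeps regularity, in the form (3.5), while Eq. (5.4) keeps only the thermal modulus.

## VII. Conclusion

The effect of the RH on absorption, previously known analytically only at leading infrared order, is given exactly by Eqs. (4.3) and (4.5). Apart from elementary functions, it depends only on the greybody factor and the renormalized angular momentum of the conventional problem.

The suppression found in [12] is not universal. It turns into an enhancement for scalar and graviton partial waves at high energy, and its coefficient generically doubles for fermions. It leaves a nonzero infrared cross section for scalars regular on an inner horizon and for fermions on a rotating hole. Photons and gravitons on rotating holes, and extremal holes, remain to be treated.
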